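\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{defn}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HP{\mathbb L}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\sh{\mathsf T}

\begin{document}
\title{Gamma Products and the Classification of\\ Hook Length Formulas for Plane Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Postnikov's identity and the hook length polynomials of Du and Liu evaluate a weighted sum over trees as a product. We prove a converse, allowing products of Gamma functions with arbitrary positive slopes and a factor $(n+\gamma)^{\lambda n+\mu}$. For binary trees we determine all such formulas whose generating function has a finite nonzero radius of convergence. There are four families: two come from Lagrange inversion, one from Clausen's identity, and one from the Chebyshev functions. For ternary trees and plane forests we show that every such formula whose values are not P-recursive comes from Lagrange inversion.

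\section{Introduction}

This paper asks how many identities there are like the following one, due to Postnikov \cite{Post}:
\begin{equation}\label{post}
\sum_T\prod_v\Big(1+\frac1{h_v}\Big)=\frac{2^n(n+1)^{n-1}}{n!}.
\end{equation}
Here $T$ runs over the complete binary trees with $n$ internal vertices, $v$ runs over the internal vertices of $T$, and the hook length $h_v$ counts the internal vertices weakly below $v$. Du and Liu \cite{DL} proved Lascoux's conjectured generalization
\begin{equation}\label{dl}
\sum_T\prod_v\frac{(h_v+1)x+1-h_v}{2h_v}=\frac1{n+1}\binom{(n+1)x}{n},
\end{equation}
together with analogues for $m$-ary trees and plane forests. Further formulas were found by Gessel and Seo \cite{GS}, by Han \cite{Han1,Han2,Han3}, and by Chen, Gao and Guo \cite{CGG}. One of Han's is
\begin{equation}\label{han}
\sum_T\prod_v\frac{(z+h_v)^{h_v-1}}{h_v(2z+h_v-1)^{h_v-2}}=\frac{2^nz(n+z)^{n-1}}{n!}.
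\end{equation}

Han \cite{Han1} observed that the weight can be recovered from the generating function of the sums. Almost any sequence is therefore a sum of this kind. What is special about (\ref{post})--(\ref{han}) is that the weight and the sum are {\it both} given by products. His expansion technique produces such pairs from a well-chosen series, but it does not say which series work.

Our main result, Theorem \ref{main}, lists the series that work for binary trees. They form four families. The first contains (\ref{dl}) for real $x>1$, and the second contains (\ref{post}) and (\ref{han}). The other two give formulas that we have not found in the literature, for instance
\begin{equation}\label{new}
\sum_T\prod_v\frac{8h_v^2}{(2h_v+1)16^{h_v}}\binom{2h_v}{h_v}^2=\frac1{2n+1}\binom{2n}{n}.
\end{equation}
For $n=3$, four trees have hook lengths $1,2,3$ and one has $1,1,3$, so (\ref{new}) reads
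$\big(4\cdot\frac23\cdot\frac9{10}+\frac49\big)\frac{225}{224}=\frac{20}7$.

The problem amounts to deciding when a series and its square both have product coefficients. The classical example is Clausen's identity \cite{AAR}, and the closest earlier work we know is Chaundy's study \cite{Ch} of when the square of a ${}_2F_1$ is a ${}_3F_2$. Hypergeometric methods do not reach (\ref{post}), or (\ref{dl}) with $x$ irrational, because these sequences are not P-recursive: they satisfy no linear recurrence with polynomial coefficients. We use instead the fact that all singular points of such a series have the same local shape. This comes from the reflection formula for $\Gamma$, as in Braaksma's continuation of Barnes integrals \cite{Br} and in the resurgence of Stirling's series \cite{MS}; we prove the version we need. It plays the part that the reflection at $t=1$ plays for hypergeometric equations \cite{BH}.

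Our results have limits. We assume throughout that the generating function has a finite nonzero radius of convergence. For binary trees this covers every bounded weight that decays at most polynomially, but it excludes the exponentially small weights of \cite{Han2}. For ternary trees and plane forests we settle only the case that is not P-recursive, and we do not classify the formulas for trees of higher degree.

In Section 2 we define closed series, describe their singular points, and characterize the series given by Lagrange inversion. Section 3 contains the classification for binary trees. Section 4 treats ternary trees and plane forests, and gives a converse to the convolution identities of Abel and Rothe.

\section{Closed series and Lagrange inversion}

In this section we restate the problem in terms of power series and develop the tools used in the rest of the paper.

Fix a weight $\rho:\{1,2,\dots\}\to\C$ and an integer $k\ge2$. Let $a_n$ be the sum of $\prod_v\rho(h_v)$ over the complete $k$-ary plane trees with $n$ internal vertices, and let $f=\sum_{n\ge0}a_nt^n$, with $a_0=1$. We use the same notation for plane forests with $n$ vertices, where the product and the hook lengths take all vertices into account. Removing the root, or splitting a forest into its trees, gives for $n\ge1$
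\begin{equation}\label{rec}
a_n=\rho(n)\,[t^{n-1}]f^k\quad\text{(trees)},\qquad
\rho(n)\,a_{n-1}=-[t^n]f^{-1}\quad\text{(forests)}.
\end{equation}
We therefore assign the value $k=-1$ to plane forests.

\begin{defn}
A {\rm closed form} is a function
\begin{equation}\label{closed}
A(s)=R(s)\,c^s\,(s+\gamma)^{\lambda s+\mu}\prod_{j=1}^r\Gamma(\alpha_js+\beta_j)^{\varepsilon_j},
\end{equation}
where $R\neq0$ is rational, $c\ne0$, $\lambda$ is real, $\alpha_j>0$, $\varepsilon_j=\pm1$, and $\gamma,\mu,\beta_j\in\C$. A power series is {\rm closed} if its $n$th coefficient is $A(n)$ for some closed form $A$ and all large $n$. The hook length formula for $\rho$ is {\rm closed} if both $f$ and $f^k$ are closed.
\end{defn}

For trees, this says that $a_n$ and $a_n/\rho(n)$ have closed forms. When $\rho$ is a rational function or a quotient of Gamma products, the second condition follows from the first. Conversely, if $f$ and $f^k$ are closed, then (\ref{rec}) defines $\rho$, unless one of finitely many initial equations calls for a division by zero.

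Lagrange inversion supplies two kinds of examples \cite[Section 5.4]{GKP}. If $y=1+ty^x$, then
\begin{equation}\label{bin}
[t^n]\,y^a=\frac a{xn+a}\binom{xn+a}n,\qquad
\sum_{n\ge0}\binom{xn+a}nt^n=\frac{y^{a+1}}{x-(x-1)y}.
\end{equation}
If $y=te^y$, then
\begin{equation}\label{tree}
[t^n]\,y^je^{ay}=\frac{(a+j)(n+a)^{n-j-1}}{(n-j)!},\qquad
\sum_{n\ge0}\frac{(n+a)^n}{n!}t^n=\frac{e^{ay}}{1-y}.
\end{equation}
We call these the {\it binomial case} and the {\it tree case}. In the binomial case with $x>1$ we put $w=y^a$ and $y_c=x/(x-1)$. In the tree case we put $w=e^{ay}$ and $y_c=1$. The operator $\theta=t\,d/dt$ preserves $\C(y)$, since $\theta y$ equals $y(y-1)/(x-(x-1)y)$ or $y/(1-y)$ respectively.

By Stirling's formula, a closed series has a finite nonzero radius of convergence exactly when $\lambda+\sum_j\varepsilon_j\alpha_j=0$. After rescaling $t$ we may then assume that, in every sector $|\arg s|\le\pi-\delta$,
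\[
A(s)\sim c_0s^\kappa,\qquad c_0\ne0,\qquad \kappa=\deg R+\mu+\sum_j\varepsilon_j(\beta_j-\tfrac12).
\]
We call such a series {\it normalized}; its radius of convergence is $1$. Define
\[
E_\pm(s)=\prod_j\big(1-e^{\pm2\pi i(\alpha_js+\beta_j)}\big)^{\varepsilon_j}
=\sum_{\omega\ge0}e^\pm_\omega\,e^{\pm i\omega s}.
\]
The expansion converges when $\pm\im s$ is large. We have $e_0^\pm=1$, and $e^\pm_\omega=0$ outside a discrete set of $\omega$. Note that
\begin{equation}\label{Epm}
E_+(s)=e^{2\pi i(\kappa-\lambda s-\mu)}E_-(s).
\end{equation}
We write $\HP$ for the half-plane $\re u<0$, and we put $t=e^u$.

\begin{theo}\label{cont}
Let $f$ be a normalized closed series, and let $F(u)=f(e^u)$ for $u\in\HP$.
\begin{enumerate}
\item $F$ continues holomorphically to the strip $|\im u|<2\pi$ cut along $[0,\infty)$. From either side it continues across the cut to the whole right half of the strip. These continuations are $O(e^{C|u|})$ for $|\im u|\le3\pi/2$ and $|\re u|\ge1$.
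\item Near $u=0$, if $\kappa\notin\Z$, then $F=H+S$, where $H$ is holomorphic and $(-u)^\kappa S$ is meromorphic. If $\kappa\in\Z$, then $F=m+h\log(-u)$, where $m$ is meromorphic and $h$ is holomorphic.
\item If $\kappa\in\frac12+\Z$, then $S$ continues to $\HP$ and is $O(e^{C|u|})$ on horizontal half-strips with $\re u\le-1$. For every $\omega>0$, the function
\[
S(u)-\tfrac12e_\omega^\pm\,S(u\pm i\omega)
\]
extends from $\HP$ holomorphically to a neighborhood of $\mp i\omega$.
\end{enumerate}
\end{theo}

\pf Let $s_0$ be a large half-integer. The Abel--Plana formula gives
\[
\sum_{n>s_0}A(n)e^{nu}=\int_{s_0}^\infty A(s)e^{su}ds
+\sum_\pm\int_{s_0}^{s_0\pm i\infty}\frac{A(s)e^{su}}{e^{\mp2\pi is}-1}\,ds .
\]
The last two integrals are holomorphic for $|\im u|<2\pi$, with exponential bounds on smaller strips.

Fix a large $M$. For $|\vartheta|<\pi$, let $J_\vartheta(u)$ be the integral of $A(s)e^{su}$ from $iM$ to infinity in the direction $\vartheta$, along a path that avoids a half-strip around the negative axis containing the singular points of $A$. It converges when $\re(ue^{i\vartheta})<0$. As $\vartheta$ varies, these integrals are continuations of one function $J$, holomorphic for $|\arg(-u)|<3\pi/2$. In closed subsectors, $J$ is $O(e^{C|u|})$ at infinity and $O(|u|^{-C})$ at $0$. It differs from the first integral above by an entire function of exponential type. This proves part 1.

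By the reflection formula,
\[
\Gamma(z)(1-e^{2\pi iz})=-2\pi i\,e^{\pi iz}/\Gamma(1-z).
\]
Hence $A^*=AE_+$ continues from $\im s\ge M$, through the far left half-plane, to $\im s\le-M$. By Stirling's formula it has polynomial growth in this region. In passing to the lower half-plane, the factor $(s+\gamma)^{\lambda s+\mu}$ gains $e^{2\pi i(\lambda s+\mu)}$, so by (\ref{Epm}) we have $A^*=e^{2\pi i\kappa}AE_-$ there.

Define $J^*_\vartheta$ in the same way from $A^*$, for $0\le\vartheta\le2\pi$. Write $\equiv$ for equality up to a function holomorphic at $u=0$. Since $E_\pm-1$ decays exponentially as $\pm\im s\to\infty$,
\[
J^*_{\pi/2}\equiv J_{\pi/2},\qquad J^*_{3\pi/2}\equiv e^{2\pi i\kappa}J_{-\pi/2}.
\]
Thus $J$ can be continued around $u=0$, and one clockwise turn replaces it by $e^{2\pi i\kappa}J$ plus a holomorphic function. Together with the bound $O(|u|^{-C})$ and the relation $F\equiv J$, this gives part 2.

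Now let $e^{2\pi i\kappa}=-1$. Then $J_0^*\equiv S$, and $J_{2\pi}^*$ is its continuation after one turn, so $2S=J_0^*-J^*_{2\pi}$. Up to an entire function of exponential type, this says that
\[
2S(u)=\int_{iM}^{iM+\infty}AE_+e^{su}ds+\int_{-iM}^{-iM+\infty}AE_-e^{su}ds.
\]
This gives the continuation to $\HP$ and the bound.

Consider a point $-i\omega$ with $\omega>0$. The second integral is holomorphic there, as we see by turning its path downwards. In the first integral, separate the terms of $E_+$ with exponent $\omega'\le\omega$. They contribute $\sum e^+_{\omega'}J(u+i\omega')$, up to an entire function. The remainder is holomorphic at $-i\omega$, as we see by turning its path upwards. Approached from $\HP$, the function $J$ is holomorphic at every nonzero imaginary point, and $J\equiv S$ at $0$. This proves part 3 at $-i\omega$. The point $i\omega$ is treated in the same way. \qed

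\medskip
Part 1 shows that $t=1$ is the only singular point of $f$ on the unit circle. It has a second consequence:
\begin{equation}\label{pure}
\text{if $(-u)^{-\alpha}F$ is meromorphic at $0$, then $(1-t)^{-\alpha}f$ is rational.}
\end{equation}
Indeed, the two boundary values of $(1-t)^{-\alpha}f$ on $(1,\infty)$ then agree. So this function has polynomial growth and no singularity other than a pole at $1$.

Suppose that $\kappa\in\frac12+\Z$. Then $F$ is meromorphic in $\sqrt{-u}$ near $0$, with {\it even part} $H$ and {\it odd part} $S$. We say that a holomorphic function $X$ on $\HP$ has {\it type $S$} if near every point $\omega\in i\mathbb R$ it equals $cS(u-\omega)$ plus a function holomorphic at $\omega$. We call $c$ the {\it amplitude} of $X$ at $\omega$, and we call $\omega$ {\it singular} if $c\ne0$. The singular points form a closed discrete set. The functions of type $S$ form a vector space, which is stable under imaginary translations.

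The function $F$ has type $S$, with amplitude $1$ on $2\pi i\Z$ and no other singular points. By Theorem \ref{cont}, the functions $S$, $H$ and
\[
\bar F:=H-S=F-2S
\]
also have type $S$.

\begin{lem}\label{red}
Let $k\neq0,1$ be an integer. Suppose that $f(0)=1$, that $f$ and $f^k$ are closed, and that $f$ is normalized. Then one of the following holds.
\begin{enumerate}
\item[(i)] $f=(1-t)^\alpha P(t)$ for some $\alpha\in\C$ and some polynomial $P$.
\item[(ii)] $k<0$ and $f^k$ is rational.
\item[(iii)] $f^k$ is normalized, the exponents $\kappa$ of $f$ and $f^k$ lie in $\frac12+\Z$, and $H,S\ne0$.
\end{enumerate}
\end{lem}

\pf Assume that (i) fails. By (\ref{pure}), $F$ is not a power of $u$ times a meromorphic function. Hence $f^k$ is singular at $t=1$. If its radius of convergence is less than $1$, then $k<0$ and its nearest singular point is a pole, so (\ref{pure}) applied to a rescaling of $f^k$ gives (ii). Otherwise $f^k$ is normalized.

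By part 2 of Theorem \ref{cont}, the branches of $F$ near $0$ have the form $X+c_jY$ with $j\in\Z$. Here $(X,Y,c_j)$ is $(H,S,e^{2\pi ij\kappa})$ or $(F,h,2\pi ij)$, and $Y/X$ is not constant. For three distinct values of $c$, the rational functions $(1+cz)^k$ are linearly independent, as their first three Taylor coefficients show. But the branches of $F^k$ span a space of dimension at most $2$. Hence $c_j$ takes only two values, which means that $\kappa\in\frac12+\Z$. The odd part of $(H+S)^k$ is nonzero, so the exponent of $f^k$ also lies in $\frac12+\Z$. \qed

\medskip
In case (iii), let $S_k$ be the odd part of $F^k$. Both $F^k$ and $\bar F^k=F^k-2S_k$ have type $S_k$. The following observation is the source of all our constraints. Suppose that $X$ has type $S$, that $X^k$ has type $S_k$, and that $X$ has amplitude $c\ne0$ at $\omega$. Then $X(u+\omega)=c\,(h+S)$ with $h$ holomorphic at $0$, and comparing odd parts of $k$th powers gives
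\begin{equation}\label{key}
(h+S)^k-(h-S)^k=\text{const}\cdot\big((H+S)^k-(H-S)^k\big).
\end{equation}
The obvious solutions are $h=\pm H$, which suggests a definition.

\begin{defn}
In case (iii), we call $f$ {\rm rigid} if $\bar F(u+\omega)$ is a constant multiple of $F(u)$ or of $\bar F(u)$ for every singular point $\omega$ of $\bar F$.
\end{defn}

\begin{theo}\label{rigid}
Let $f$ be rigid. After rescaling $t$, there are a rational function $R$ and a number $a\in\C$ such that, for large $n$,
\[
a_n=R(n)\binom{xn+a}n\ \text{ with }x>1,\qquad\text{or}\qquad a_n=R(n)\frac{(n+a)^n}{n!}.
\]
Except possibly when $k\ne2$ and we are in the first case with $x$ rational, we have $f=w\,r(y)$. Here $r$ is rational, and neither $r$ nor $r^k$ has a finite pole outside $\{0,y_c\}$.
\end{theo}

\pf We first find the coefficients. Suppose that $\bar F(u+\omega)$ is a multiple of $F(u)$. Then the singular set of $\bar F$ is $\omega+2\pi i\Z$, and it contains $0$. So $\bar F$ is a multiple of $F$, which contradicts $H,S\ne0$.

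Hence translation by any singular point multiplies $\bar F$ by a constant, and the singular points of $\bar F$ form a discrete group. Either this group is $\{0\}$, or it is $2\pi i(x-1)\Z$ with $x>1$. In the latter case, choose $a$ so that
\[
\bar F\big(u-2\pi i(x-1)\big)=e^{2\pi ia}\,\bar F(u).
\]
We now know all the amplitudes of $2S=F-\bar F$. By part 3 of Theorem \ref{cont}, $E_+$ equals
\[
\frac1{1-e^{2\pi is}}+\frac{e^{2\pi i((x-1)s+a)}}{1-e^{2\pi i((x-1)s+a)}}
=\frac{1-e^{2\pi i(xs+a)}}{(1-e^{2\pi is})(1-e^{2\pi i((x-1)s+a)})}
\]
if the group is nontrivial, and $1/(1-e^{2\pi is})$ if it is trivial. These are the functions $E_+$ attached to
\[
\Gamma_0(s)=\frac{\Gamma(xs+a+1)}{\Gamma(s+1)\Gamma((x-1)s+a+1)}
\qquad\text{and}\qquad\Gamma_0(s)=\frac1{\Gamma(s+1)}.
\]

Far to the left, the order of a Gamma product at any point is minus the order of its $E_+$. So the Gamma product in (\ref{closed}), divided by $\Gamma_0$, has finitely many zeros and poles. By Hadamard's theorem it is a rational function times an exponential. Normalization now forces $\lambda=0$ or $\lambda=1$ respectively, and $\kappa\in\frac12+\Z$ forces $\mu\in\Z$. This gives the stated form of $a_n$, with $a=\gamma$ in the second case. The function $\bar F^k$ has the same singular points as $\bar F$, so the same argument applies to $f^k$, with the same $x$ and the same rescaling.

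Next we find $f$. Choose a nonzero polynomial $D$ that clears the denominator of $R$ and vanishes at the finitely many exceptional $n$. By (\ref{bin}) or (\ref{tree}),
\begin{equation}\label{ode}
D(\theta)f=r_0(y)\,w,\qquad\text{and likewise}\qquad D_k(\theta)f^k=r_k(y)\,w_k .
\end{equation}
Here $w_k$ has the same form as $w$, and $r_0,r_k$ are rational with no finite poles outside $\{0,y_c\}$.

Take a Picard--Vessiot extension of $\C(y)$, made of analytic germs, that contains $f$, $w$, $w_k$ and the kernels of $D(\theta)$ and $D_k(\theta)$. These kernels consist of exponential polynomials in $u$. We use the fact that an element fixed by all differential automorphisms over $\C(y)$ lies in $\C(y)$ \cite[Chapter 1]{PS}. Such an automorphism $\tau$ multiplies $w$ and $w_k$ by nonzero constants $\chi$ and $\chi_k$. By (\ref{ode}),
\[
\tau F=\chi F+p,\qquad \tau(F^k)=\chi_kF^k+p_k,
\]
where $p$ and $p_k$ are exponential polynomials. Thus
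\begin{equation}\label{gal}
(\chi F+p)^k=\chi_kF^k+p_k .
\end{equation}
If $p=0$ for every $\tau$, then $f/w\in\C(y)$.

Suppose instead that $p\ne0$ for some $\tau$. Then (\ref{gal}) is a nontrivial algebraic equation for $F$ over the field of meromorphic functions on $\C$. The monic minimal polynomial of $F$ over this field is $2\pi i$-periodic, because $F$ is. It has $\bar F$ as a root, and hence all the translates $\bar F(u+2\pi ij)$. So $\bar F$ has a period in $2\pi i\Z$, and we are in the binomial case with $x$ rational.

If moreover $k=2$, subtract from (\ref{gal}) the same equation for $\bar F$. This gives $(\chi^2-\chi_2)H=-\chi p$, so $H$ is an exponential polynomial. Then $\bar F=2H-F$ has amplitude $-1$ on $2\pi i\Z$ and no other singular points, which means that $x=2$ and $a\in\Z$. Hence $\bar F$ and $H$ are $2\pi i$-periodic, and $H$ is a Laurent polynomial in the normalized variable $t$. The argument for (\ref{pure}) shows that $(f-H)/\sqrt{1-t}$ is rational. Since $\C(t,\sqrt{1-t})=\C(y)$, we again have $f/w\in\C(y)$.

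Finally, put $r=f/w$. At the value of $y$ corresponding to $t=0$ we have $r=1$. At any other finite point outside $\{0,y_c\}$, the function $\theta y$ is holomorphic and nonzero, so by (\ref{ode}) neither $r$ nor $r^k$ has a pole there. \qed

\section{Hook length formulas for binary trees}

In this section $k=2$. We put $\phi=\arccos(-t)$, and we read $\sin(a\phi)/a$ as $\phi$ when $a=0$. The classification is as follows.

\begin{theo}\label{main}
Let $f$ be a power series with $f(0)=1$ and a finite nonzero radius of convergence. Then $f$ and $f^2$ are both closed if and only if $f^2$ is not a polynomial and, after rescaling $t$, the series $f$ has one of the following forms.
\begin{enumerate}
\item[(B)] $y^aP(y)$, where $y=1+ty^x$ and $x\ge1$ is real.
\item[(T)] $e^{ay}P(y)$, where $y=te^y$.
\item[(C)] $P(t)\,g+Q(t)(1-t)\,\theta g$, where $g={}_2F_1(a,b;a+b+\frac12;t)$ and $\re a,\re b>0$.
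\item[(D)] $t^\epsilon\Big(P(t^2)\cos a\phi+Q(t^2)\,t\sqrt{1-t^2}\;\dfrac{\sin a\phi}a\Big)$, where $\epsilon\in\{0,1\}$.
\end{enumerate}
Here $a,b\in\C$. In (B) and (T), $P$ is a polynomial. In (C) and (D), $P$ and $Q$ are Laurent polynomials.
\end{theo}

For example, (\ref{dl}) is the case $f=y^x$ of (B). After replacing $t$ by $2t$, the cases $f=e^y$ and $f=e^{zy}$ of (T) are (\ref{post}) and (\ref{han}).

The first lemma below proves sufficiency. The other two deal with the series that are not rigid.

\begin{lem}\label{suff}
If $f$ has one of the four forms and $f^2$ is not a polynomial, then $f$ and $f^2$ are closed.
\end{lem}

\pf It suffices to show that, for large $n$, the $n$th coefficient of each series is a rational function of $n$ times a single closed form. The rational function cannot vanish identically, since neither series is a polynomial.

The forms (B) and (T) are preserved by squaring, so here the claim follows from (\ref{bin}) and (\ref{tree}).

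In case (C), the claim for $f$ is clear. Clausen's identity \cite{AAR} states that
\[
g^2={}_3F_2(2a,2b,a+b;\,2a+2b,a+b+\tfrac12;\,t).
\]
We have $2gg'=(g^2)'$, and Gauss's differential equation gives
\[
2t(1-t)g'^2=t(1-t)(g^2)''+\big(a+b+\tfrac12-(a+b+1)t\big)(g^2)'-2ab\,g^2 .
\]
So $f^2$ is obtained from $g^2$ by applying a polynomial in $t^{\pm1}$ and $\theta$, which proves the claim for $f^2$.

In case (D), let $z_a=(1-\cos a\phi)/a^2$, with $z_0=\phi^2/2$. It satisfies $(1-t^2)z''-tz'+a^2z=1$. The resulting recurrence and the values for $n=1,2$ give
\begin{equation}\label{cheb}
[t^n]\,z_a=\frac{\sin\pi a}{4\pi a}\cdot\frac{2^n\,\Gamma(\frac{n+a}2)\Gamma(\frac{n-a}2)}{n!}\qquad(n\ge1),
\end{equation}
interpreted by continuity when $a\in\Z$. The two functions occurring in (D) are
\begin{equation}\label{g12}
g_1=\cos a\phi=1-a^2z_a,\qquad g_2=t\sqrt{1-t^2}\;\frac{\sin a\phi}a=(1-t^2)\,\theta z_a .
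\end{equation}
Their products are
\[
g_1^2=1-2a^2z_{2a},\qquad g_1g_2=(1-t^2)\,\theta z_{2a},\qquad g_2^2=2t^2(1-t^2)z_{2a}.
\]
Replacing $n$ by $n\pm2$ multiplies (\ref{cheb}) by a rational function of $n$, so the claim follows. \qed

\medskip
In the next two lemmas $f$ is as in case (iii) of Lemma \ref{red}, and $\Pi=\C H+\C S$. The even part $H^2+S^2$ of $F^2$ is holomorphic at $0$, so $H$ and $S$ are bounded there.

\begin{lem}\label{plane}
Suppose that $f$ is not rigid. Then there is an $N\in\{1,2\}$ such that the singular points of the elements of $\Pi$ form the set $(2\pi i/N)\Z$, and the translation $\sh$ by $2\pi i/N$ preserves $\Pi$. If $N=2$, then $\sh F$ is a nonzero multiple of $H$.
\end{lem}

\pf For $k=2$, equation (\ref{key}) says that $h$ is a multiple of $H$. Thus, if $X$ has type $S$, $X^2$ has type $S_2$, and $\omega$ is singular for $X$, then $X(u+\omega)\in\Pi$.

Since $f$ is not rigid, some translate of $\bar F$ lies in $\Pi$ and is proportional to neither $F$ nor $\bar F$. We now have three pairwise non-proportional elements of $\Pi$ whose squares have type $S_2$. These squares span $\C H^2+\C HS+\C S^2$. Hence the square of {\it every} element of $\Pi$ has type $S_2$.

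Let $\Omega$ be the set of points that are singular for some element of $\Pi$. Each $\omega\in\Omega$ is singular for two linearly independent elements, so translation by $\omega$ preserves $\Pi$. Therefore $\Omega$ is a discrete group. It contains $2\pi i$, so $\Omega=(2\pi i/N)\Z$ for some $N\ge1$.

For $0<j<N$ the function $\sh^jF$ is regular at $0$, and so it is a nonzero multiple of $H$. If $N\ge3$, then the cases $j=1,2$ show that $H$ is an eigenvector of $\sh$. Then $F$ is a multiple of $H$, a contradiction. \qed

\begin{lem}\label{cramer}
Suppose that $f$ is not rigid. Then $f$ has the form (C) if $N=1$, and the form (D) if $N=2$.
\end{lem}

\pf In each case we will find two functions $g_j=H_j+S_j$ $(j=1,2)$, split into even and odd parts at $u=0$, with the following properties. The parts are bounded at $0$. The translation $\sh$ acts on each pair $(H_j,S_j)$ by the same matrix as on $(H,S)$. Finally,
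\begin{equation}\label{det}
H_1S_2-H_2S_1=C\,t^{d}\,(1-t^N)^{1/2}\qquad\text{for some }C\ne0\text{ and }d\in\C.
\end{equation}
The $H_j$ and $S_j$ will also have no singular points outside $(2\pi i/N)\Z$, and at most exponential growth on horizontal strips.

Given these, solve $H=PH_1+QH_2$ and $S=PS_1+QS_2$ by Cramer's rule. The functions $P$ and $Q$ are invariant under $\sh$ and even at $0$. Their numerators are odd and bounded at $0$, hence $O(|u|^{1/2})$, so by (\ref{det}) $P$ and $Q$ are holomorphic at $0$. By Theorem \ref{cont} and Lemma \ref{plane}, they are holomorphic for $|\im u|<2\pi/N$ and have at most exponential growth for $|\im u|\le\pi/N$. Being periodic, they are Laurent polynomials in $t^N$, and $f=Pg_1+Qg_2$.

Let $N=1$. Then $\sh F=F$, and $\sh S=\nu S+\nu'F$ with $\nu\ne0$. Compose $\sh$ with the reflection $(H,S)\mapsto(H,-S)$. The result has determinant $-\nu$ and trace $1-\nu-2\nu'$, so its eigenvalues determine $\nu$ and $\nu'$. Write them as $e^{-2\pi ia}$ and $e^{-2\pi ib}$ with $\re a,\re b>0$.

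Let $g_1={}_2F_1(a,b;a+b+\frac12;t)$ and $g_2=(1-t)\theta g_1$. Gauss's connection formula \cite[Section 2.3]{AAR} shows that
\[
H_1\big|_{t=1}=\frac{\Gamma(a+b+\frac12)\Gamma(\frac12)}{\Gamma(a+\frac12)\Gamma(b+\frac12)},\qquad
S_1\sim\frac{\Gamma(a+b+\frac12)\Gamma(-\frac12)}{\Gamma(a)\Gamma(b)}\,(1-t)^{1/2}.
\]
Both are nonzero, so $H_1$ and $S_1$ form a basis of solutions of Gauss's equation. On this basis the composite above is the monodromy along a loop enclosing $0$ and $1$, whose eigenvalues are $e^{-2\pi ia}$ and $e^{-2\pi ib}$. Since $\sh g_1=g_1$, it follows that $\sh$ acts on $(H_1,S_1)$ as it does on $(H,S)$. The same holds for $(H_2,S_2)$, because $(1-t)\theta$ commutes with $\sh$. The Wronskian of Gauss's equation gives (\ref{det}). Hence $f$ has the form (C).

Let $N=2$. Then $\sh$ is the substitution $t\mapsto-t$. We have $\sh^2F=F$ and $\sh F=\nu H$ with $\nu\ne0$, and these relations determine $\sh$ on $\Pi$. If $\nu=-1$, replace $F$ by $tF$, which changes the sign of $\nu$. We may then write $1/\nu=\cos\pi a$, with $a=0$ or $2a\notin\Z$.

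Take $g_1,g_2$ from (\ref{g12}). Put $\psi=\arccos t=\pi-\phi$. Both $\psi$ and $\sqrt{1-t^2}=\sin\psi$ are odd at $u=0$. Therefore
\[
\begin{array}{ll}
H_1=\cos\pi a\,\cos a\psi,&\quad S_1=\sin\pi a\,\sin a\psi,\\[4pt]
H_2=-t\sin\psi\,\cos\pi a\,\dfrac{\sin a\psi}a,&\quad S_2=t\sin\psi\,\dfrac{\sin\pi a}a\,\cos a\psi .
\end{array}
\]
Since $\sh$ interchanges $\phi$ and $\psi$, we get $\sh g_j=\nu H_j$ and $\sh^2g_j=g_j$. Also
\[
H_1S_2-H_2S_1=\frac{\sin2\pi a}{2a}\;t\sqrt{1-t^2},
\]
which is (\ref{det}). Hence $f$ has the form (D). \qed

\medskip
\noindent{\it Proof of Theorem \ref{main}:} Sufficiency is Lemma \ref{suff}. For necessity, note that a closed series is not a polynomial. Normalize $f$ and apply Lemma \ref{red}. In case (i), $f$ has the form (B) with $x=1$, since then $y=1/(1-t)$. Case (ii) does not occur.

In case (iii), if $f$ is not rigid, we use Lemma \ref{cramer}. If $f$ is rigid, then Theorem \ref{rigid} gives $f=w\,r(y)$. Since $F$ is bounded at $0$, the function $r$ has no pole at $y_c$. In the binomial case a pole at $y=0$ can be absorbed into $y^a$, and in the tree case $r(0)=1$. So $f$ has the form (B) or (T). \qed

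\medskip
The simplest members of (C) and (D) give the following formulas, by (\ref{rec}), Clausen's identity and (\ref{cheb}). We write $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{coro}
For $\re a,\re b>0$,
\begin{equation}\label{cor1}
\sum_T\prod_v\frac{(a)_{h_v}(b)_{h_v}(2a+2b)_{h_v-1}}{h_v(h_v+a+b-\frac12)(2a)_{h_v-1}(2b)_{h_v-1}(a+b)_{h_v-1}}
=\frac{(a)_n(b)_n}{(a+b+\frac12)_n\,n!}.
\end{equation}
For $2a\notin\Z$, let $\rho(1)=-a\tan(\pi a/2)$ and
\[
\rho(h)=\frac{\cos(\pi a/2)}{h\cos\pi a}\cdot
\frac{\Gamma(\frac{h+a}2)\Gamma(\frac{h-a}2)}{\Gamma(\frac{h-1}2+a)\Gamma(\frac{h-1}2-a)}\qquad(h\ge2).
\]
Then
\begin{equation}
\sum_T\prod_v\rho(h_v)=-\frac{a\sin(\pi a/2)}{2\pi}\cdot\frac{2^n\,\Gamma(\frac{n+a}2)\Gamma(\frac{n-a}2)}{n!}.
\end{equation}
\end{coro}

Identity (\ref{new}) is the case $a=b=\frac12$ of (\ref{cor1}), multiplied by $4^n$.

\medskip
\noindent{\bf Remark:} Theorem \ref{main} applies to every closed formula whose weight satisfies $h^{-C}\le|\rho(h)|\le C$ for large $h$. The upper bound makes the radius of convergence positive, since there are at most $4^n$ trees. Suppose that $f$ is entire, with maximum modulus $M(r)$. The lower bound, (\ref{rec}) and Cauchy's estimates give $M(r)^2\le C_\delta M((1+\delta)r)$ for every $\delta>0$ and all $r\ge1$. Then $f$ has infinite order, whereas an entire closed series has finite order by Stirling's formula.

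\section{Hook length formulas for ternary trees and plane forests}

In this section $k=3$ or $k=-1$. Du and Liu \cite{DL} showed that both families have the hook length polynomial $\frac1{2n+1}\binom{(2n+1)x}n$. Its generating function is $y^x$, where $y=1+ty^{2x}$. The following theorem says that, outside the P-recursive case, Lagrange inversion is the only source of closed formulas for these families.

\begin{theo}\label{forest}
Let $k=3$ or $k=-1$. Let $f$ have a finite nonzero radius of convergence, with $f(0)=1$ and coefficients that are not P-recursive. If $f$ and $f^k$ are closed, then after rescaling $t$ we have
\[
f=y^a\,r(y)\ \text{ with }y=1+ty^x\text{ and }x>1\text{ irrational},\qquad\text{or}\qquad
f=e^{ay}\,r(y)\ \text{ with }y=te^y,
\]
where $r$ is rational with no finite poles outside $\{0,y_c\}$. For plane forests, moreover,
\[
f=y^a\big(x-(x-1)y\big)^j\qquad\text{or}\qquad f=e^{ay}(1-y)^j
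\]
for some $a\in\C$ and $j\in\Z$.
\end{theo}

Conversely, (\ref{bin}) and (\ref{tree}) show that a nonconstant $f$ of this shape has $f^3$ closed whenever $r$ is a polynomial, and $f^{-1}$ closed whenever $j\in\{0,\pm1\}$. In these cases $f$ is closed as well.

The two families can be treated together because, for both of them, equation (\ref{key}) defines a conic.

\begin{lem}\label{conic}
Let $k=3$ or $k=-1$, and let $f$ be as in case (iii) of Lemma \ref{red}. If $f$ is not rigid, then its coefficients are P-recursive.
\end{lem}

\pf Since $f$ is not rigid, some translate of $\bar F$ is a multiple of $h+S$, where $h$ is holomorphic at $0$ and $h\ne\pm H$. The function $h$ has type $S$. The odd part of $(h+S)^k$ is $S(3h^2+S^2)$ for $k=3$, and $-S/(h^2-S^2)$ for $k=-1$. So (\ref{key}) becomes
\[
h^2-\delta S^2=\ell\,(H^2-\delta S^2),
\]
where $\delta=-\frac13$ or $\delta=1$, and $\ell$ is a constant.

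At $u=0$ the function $S^2$ has odd order, while the square of a nonzero holomorphic function has even order. Hence $\ell\ne0$. Also $\ell\ne1$, because $h\ne\pm H$. The same comparison of orders shows that $h$ is not a multiple of $H$. Thus the entries of $\mathbf v=(h,H,S)$ are linearly independent, and they satisfy $\langle\mathbf v,\mathbf v\rangle=0$ for a nondegenerate symmetric bilinear form.

Let $V$ be the span of these entries, and let $\Omega$ be the discrete set of points that are singular for some element of $V$. Near $\omega\in\Omega$, write
\[
\mathbf v=\mathbf v_0+\mathbf p\,S(u-\omega),
\]
where $\mathbf v_0$ is holomorphic and $\mathbf p\ne0$ is constant. The odd part of the equation $\langle\mathbf v,\mathbf v\rangle=0$ at $\omega$ gives $\langle\mathbf v_0,\mathbf p\rangle=0$. Hence
\[
\langle\mathbf v,\mathbf p\rangle=\langle\mathbf p,\mathbf p\rangle\,S(u-\omega).
\]
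The left side is a nonzero element of $V$. We conclude that
\begin{equation}\label{inV}
S(u-\omega)\in V\qquad\text{for every }\omega\in\Omega.
\end{equation}

By (\ref{inV}), $\Omega$ is stable under adding any singular point of $S$. It contains $2\pi i\Z$ and it is discrete. So the singular points of $S$ lie in $(2\pi i/N)\Z$ for some $N\ge1$, and by Theorem \ref{cont} the function $E_+$ has period $N$.

Again by (\ref{inV}), the translates $S(u+2\pi ij)$ satisfy a nontrivial linear relation $\sum_jp_jS(u+2\pi ij)=0$. Put $p(s)=\sum_jp_je^{2\pi ijs}$. If we record the amplitude of $2S$ at $-i\omega$ as the coefficient of $e^{i\omega s}$, for all real $\omega$, we get the formal series $E_++E_-$. The relation therefore says that $pE_+=-pE_-$ as formal series. The exponents on the left are bounded below and those on the right are bounded above, so both sides are finite sums. Thus $E_+=-E_-$ as meromorphic functions. Since $e^{2\pi i\kappa}=-1$, equation (\ref{Epm}) gives $\lambda=0$ and $\mu\in\Z$.

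Now $A(s+N)/A(s)$ is meromorphic of order at most $1$. It has finitely many zeros and poles, because $E_+$ has period $N$. It tends to $1$ as $s\to\infty$ in the right half-plane. By Hadamard's theorem it is rational, so $(a_n)$ is P-recursive. \qed

\medskip
\noindent{\it Proof of Theorem \ref{forest}:} Normalize $f$. In cases (i) and (ii) of Lemma \ref{red} the coefficients are P-recursive, so we are in case (iii). By Lemma \ref{conic}, $f$ is rigid. The sequence $R(n)\binom{xn+a}n$ is P-recursive when $x$ is rational, so the exception in Theorem \ref{rigid} does not arise. That theorem gives $f=w\,r(y)$, with the stated restriction on the poles of $r$.

If $k=-1$, then $r$ also has no zeros outside $\{0,y_c\}$. In the binomial case we absorb a power of $y$ into $y^a$, and in the tree case $r(0)=1$. This leaves a power of $y-y_c$, and the constant is fixed by $f(0)=1$. \qed

\medskip
The convolution identities of Rothe and Abel express the fact that all powers of $y^a$ and of $e^{ay}$ have coefficients given by (\ref{bin}) and (\ref{tree}). Combining the cases $k=2$ and $k=3$ gives a converse that needs only three powers, and it includes the P-recursive case.

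\begin{coro}
Let $f$ have a finite nonzero radius of convergence, with $f(0)=1$. If $f$, $f^2$ and $f^3$ are closed, then after rescaling $t$ the series $f$ has the form (B) or (T).
\end{coro}

\pf We may assume that we are in case (iii) of Lemma \ref{red}. Suppose that $f$ is not rigid, and let $h$ be as in the proof of Lemma \ref{conic}. Equation (\ref{key}) for $k=2$ shows that $h$ is a multiple of $H$, while that proof shows that it is not. So $f$ is rigid, and the proof of Theorem \ref{main} gives (B) or (T). \qed

\medskip
\noindent{\bf Remark:} Lemma \ref{red} and Theorem \ref{rigid} hold for every $k\neq0,1$. To extend Theorem \ref{forest} to all $k$-ary trees, it would be enough to extend Lemma \ref{conic}. For $k\ge4$, however, equation (\ref{key}) defines a curve of higher degree, and we do not know how to derive (\ref{inV}) from it. Is it true for every $k$ that a series which is not rigid has P-recursive coefficients?

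\end{document}
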